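\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\DeclareMathOperator{\im}{Im}

\title{A short proof of $P=W$ for cluster surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's $P=W$ theorem for 2-dimensional cluster
varieties. One explicit map exhibits each of them as a Lefschetz fibration.
The two filtrations are then compared by a dimension count, which applies to
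every K\"ahler elliptic fibration whose total space is homeomorphic to the
cluster variety. Neither the decomposition theorem nor the deformation
invariance of perverse filtrations is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Perverse filtrations}
Cohomology has rational coefficients throughout. An \emph{elliptic fibration}
is a proper surjective holomorphic map $h:Y\to D$ from a connected K\"ahler
surface to a Riemann surface, whose fibers are connected and whose smooth
fibers have genus one. Its \emph{perverse filtration} is
\[
P_kH^d(Y)=\im\{\HH^d(D,\ptau_{\le k+1}Rh_*\Q_Y)\to H^d(Y)\},
\]
where $\ptau$ denotes perverse truncation. This is the normalization of
\cite{Z1}, since the defect of $h$ is $1$.

\subsection{The $P=W$ identities}
Let $X$ be a complex algebraic surface and $f:X\to Y$ a homeomorphism. We say
that the \emph{$P=W$ identity} holds for $f$ if
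\begin{equation}\label{PW}
f^*P_kH^*(Y)=W_{2k}H^*(X)=W_{2k+1}H^*(X)\qquad\text{for all }k\ge0,
\end{equation}
where $W$ is Deligne's weight filtration. Identities of this shape were found
by de Cataldo, Hausel and Migliorini \cite{dCHM} for character varieties and
Hitchin systems. Motivated by the curious hard Lefschetz theorem of Lam and
Speyer \cite{LS1}, Zhang proved the following analogue
\cite[Theorem 5.12]{Z1}. Our purpose is to give a simpler proof.

\begin{theorem}[Zhang; Theorem \ref{main}]
To each 2-dimensional cluster variety $X$ one can attach a deformation of
elliptic fibrations, every member $h:Y\to D$ of which has these properties.
\begin{enumerate}
\item $Y$ is diffeomorphic to $X$.
\item Every diffeomorphism $f:X\to Y$ satisfies \eqref{PW}.
\end{enumerate}
\end{theorem}

For (1), we write down a Lefschetz fibration $X\to\R^2$ whose vanishing cycles
are coordinate circles on the torus $|x|=|y|=1$. For (2), the main point is to
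compare $W_2H^2$ with $P_1H^2$. Both are hyperplanes, and both contain the
topologically invariant subspace
\[
H^2_!=\im\{H^2_c\to H^2\},
\]
because each is cut out by a torus that can be moved off any compact set. A
dimension count shows that $H^2_!$ is itself a hyperplane, so the three spaces
agree. The argument needs no information about the singular fibers of $h$, and
so it handles all members of a deformation at once. It also settles the
conjecture with which \cite{Z1} ends (Remark \ref{conj}).

\medskip
The proof in \cite{Z1} treats three types of cluster varieties separately. It
uses period computations from \cite{LS1} and Mayer--Vietoris arguments for the
weights, Saito's decomposition theorem \cite{Sa} for the perverse filtration,
and a theorem of de Cataldo and Maulik \cite{dCMa} for deformations. Its
diffeomorphisms come from a plumbing and covering argument in type I and from a
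gluing argument in type II. Harder \cite{Ha} treats the larger class of
complements of nodal anticanonical divisors in rational surfaces. He constructs
a fibration from toric models and almost toric surgery, and proves $P=W$ for
that fibration using results of El Zein--N\'emethi and Koll\'ar. We need none
of these steps. Apart from basic facts on elliptic surfaces, our inputs are the
Gysin sequence and the standard handle description of a Lefschetz fibration,
which \cite{Z1} also uses. For cluster varieties of higher dimension see
\cite{Z2,Z3}.

Several ideas below are borrowed. The use of $H^2_!$ to deal with arbitrary
diffeomorphisms is due to Zhang. Describing the filtrations by restriction to a
torus appears in \cite{Z1} and is the theme of \cite{Ha}; on the $P$ side it is
an analytic, one-dimensional version of a theorem of de Cataldo and Migliorini
\cite{dCM}. Gysin sequences were applied to cluster varieties in \cite{LS2}.
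Our fibration modifies the map $(|x|^2-|x'|^2,\log|y|)$ used for type I in
\cite{Z1} (compare \cite{A}). Its local analysis is the familiar identification
of a focus-focus singularity with a node \cite{Sy}, and the picture of a torus
with disks attached is that of \cite{STW}. What we add is the cutoff formula
\eqref{g}, which covers all types, and the direct arguments of Propositions
\ref{perverse} and \ref{hyperplane}.

\section{Cluster surfaces and weight filtrations}

For integers $m,n\ge0$, put
\[
X_{m,n}=\{(x,y,x',y')\in\C^4\mid xx'=1+y^m,\ yy'=1+x^n\}.
\]
A zeroth power is read as $1$, so for $n=0$ the second equation only says that
$y$ is invertible. As in \cite{LS1,Z1}, exchange matrices have skew-symmetric
principal part. In dimension 2 they are acyclic, so the cluster variety is cut
out by the exchange relations of one seed \cite[Corollary 1.21]{BFZ}. Thus the
2-dimensional cluster varieties are
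\[
X_0=X_{0,0},\qquad {}_IX_b=X_{b,0},\qquad {}_{II}X_b=X_{b,b}\qquad(b\ge1),
\]
with zero, one and two mutable variables. We work with any $X=X_{m,n}$.

The functions $x,y$ identify $U=\{xy\ne0\}\subset X$ with $(\C^*)^2$. The
complement $L=X\setminus U$ is the disjoint union of the $m+n$ affine lines
\[
L_\zeta=\{x=0,\ y=\zeta\}\quad(\zeta^m=-1),\qquad
L'_\xi=\{y=0,\ x=\xi\}\quad(\xi^n=-1).
\]
Since the roots are simple, $(x,x')$ are local coordinates along $L_\zeta$, and
$(y,y')$ are local coordinates along $L'_\xi$. Hence $X$ is smooth and
connected. Set
\[
N=\max(m-1,0)+\max(n-1,0).
\]

\begin{proposition}\label{weight}
We have $H^d(X)=0$ for $d\ge3$, and the weight filtration of $H^*(X)$ is
\[
W_0=W_1=H^0,\qquad W_2=W_3=H^0\oplus H^1\oplus W_2H^2,\qquad W_4=H^*.
\]
The subspace $W_2H^2(X)$ is a hyperplane in $H^2(X)$. It has dimension $N$ and
contains $H^2_!(X)$.
\end{proposition}

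\begin{proof}
The Gysin sequence
\[
\cdots\to H^{d-2}(L)(-1)\to H^d(X)\to H^d(U)\to H^{d-1}(L)(-1)\to\cdots
\]
of the smooth divisor $L$ is an exact sequence of mixed Hodge structures
\cite{D}. As $L$ has cohomology only in degree $0$, it gives the vanishing for
$d\ge3$ and
\[
0\to H^1(X)\to H^1(U)\xrightarrow{\mathrm{res}}\Q(-1)^{m+n}
\to H^2(X)\to H^2(U)\to0.
\]
Here $H^1(U)=\Q(-1)^2$ and $H^2(U)=\Q(-2)$. This determines the weights, and
shows that $W_2H^2(X)$ is the hyperplane $\ker\{H^2(X)\to H^2(U)\}$. The form
$d\log x$ has residue $1$ on each $L_\zeta$ and $0$ on each $L'_\xi$, and the
reverse holds for $d\log y$. So the cokernel of $\mathrm{res}$ has dimension
$N$. Finally, a compactly supported class vanishes on the torus $|x|=|y|=R$ for
large $R$. This torus is a deformation retract of $U$, so the class vanishes on
$U$.
\end{proof}

\section{Elliptic fibrations and perverse filtrations}

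\subsection{The filtration}
The $P$ side has the same shape, whatever the singular fibers are.

\begin{proposition}\label{perverse}
Let $h:Y\to D$ be an elliptic fibration such that $Y$ is noncompact and
$H^d(Y)=0$ for $d\ge3$. Then the perverse filtration of $H^*(Y)$ is
\[
P_0=H^0,\qquad P_1=H^0\oplus H^1\oplus P_1H^2,\qquad P_2=H^*.
\]
The subspace $P_1H^2(Y)$ is a hyperplane in $H^2(Y)$ containing $H^2_!(Y)$.
\end{proposition}

\begin{proof}
Let $i:\Sigma\to D$ be the inclusion of the closed discrete set of critical
values, and $j:D^\circ\to D$ that of its complement. Note that $D$ is
noncompact and $D^\circ$ is connected. Let $F$ be a smooth fiber and $\omega$ a
K\"ahler form, so that $\int_F\omega\ne0$.

Consider the truncation triangle $K'\to Rh_*\Q_Y\to K''$, where
$K'=\ptau_{\le k+1}Rh_*\Q_Y$. By the definition of the perverse $t$-structure,
the complexes
\[
j^*K',\qquad i^*K',\qquad j^*K'',\qquad i^!K''
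\]
lie in degrees $\le k$, $\le k+1$, $\ge k+1$ and $\ge k+2$, respectively. The
triangle $i_*i^!K''\to K''\to Rj_*j^*K''$ then shows that $K''$ lies in degrees
$\ge k+1$, and that $\HH^{k+1}(D,K'')$ injects into
\[
\HH^{k+1}(D^\circ,j^*K'')=H^0(D^\circ,R^{k+1}h_*\Q_Y)\subset H^{k+1}(F).
\]
Since $P_kH^d(Y)$ is the kernel of $H^d(Y)\to\HH^d(D,K'')$, we obtain
\begin{equation}\label{kernel}
P_dH^d(Y)=H^d(Y),\qquad P_{d-1}H^d(Y)=\ker\{H^d(Y)\to H^d(F)\}.
\end{equation}
In particular $P_1H^2(Y)$ is a hyperplane, because $\int_F\omega\ne0$. It
contains $H^2_!(Y)$, because $F$ may be chosen outside any given compact set.

Next take $k=0$. The cohomology sheaves of $K'$ are then $h_*\Q_Y=\Q_D$ in
degree $0$ and a sheaf supported on $\Sigma$ in degree $1$. As $H^2(D)=0$, we
get $\HH^2(D,K')=0$. Hence $P_0H^2(Y)=0$.

It remains to show that any $c\in P_0H^1(Y)$ is zero. By \eqref{kernel}, $c$
vanishes on $F$. So on the fiber bundle $Y^\circ=h^{-1}(D^\circ)$ it equals
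$h^*\alpha$ for some $\alpha\in H^1(D^\circ)$. Pulling this bundle back along a
smooth loop $\gamma$ in $D^\circ$ gives a closed oriented 3-manifold $M$
mapping to $Y$. Since $H^3(Y)=0$,
\[
0=\int_Mc\cup[\omega]=\int_\gamma\alpha\cdot\int_F\omega.
\]
Thus $\alpha=0$. Every loop in $Y$ can be moved off the singular fibers, which
have real codimension 2, so $c=0$.
\end{proof}

\subsection{The models}
Let $\Delta$ be the unit disk. A fiber of Kodaira type $I_m$ is smooth for
$m=0$, a rational curve with one node for $m=1$, and a cycle of $m$ smooth
rational $(-2)$-curves for $m\ge2$. Its nodes give $m$ disjoint parallel
essential vanishing cycles on a nearby fiber \cite[Chapter V]{BHPV}.

\begin{definition}
An elliptic fibration $h:Y\to\Delta$ has \emph{type $(m,n)$} if the fibers over
two points $p_1,p_2$ have types $I_m,I_n$ and all other fibers are smooth. When
$m,n>0$, we also require two arcs from a regular value to $p_1$ and $p_2$,
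otherwise disjoint, whose two vanishing classes form a basis of $H_1(F;\Z)$,
where $F$ is the fiber over that value.
\end{definition}

The fibrations $Y_0$, ${}_IY_b$ and ${}_{II}Y_b$ of \cite{Z1} have types
$(0,0)$, $(b,0)$ and $(b,b)$. For completeness we check that such fibrations
exist.

\begin{proposition}\label{exist}
There is an elliptic fibration of each type $(m,n)$.
\end{proposition}

\begin{proof}
Suppose $m,n>0$. Let $\varphi$ be the real polynomial with $\varphi(\pm1)=\pm1$
whose derivative is a positive multiple of $(1+\tau)^{m-1}(1-\tau)^{n-1}$.
Consider the minimal elliptic surface over the $\tau$-line with Weierstrass
equation
\[
v^2=u^3-3u+2\varphi(\tau).
\]
It is quasi-projective, hence K\"ahler. On $[-1,1]$, the discriminant
$108(1-\varphi^2)$ vanishes only at $-1$ and $1$, to orders $m$ and $n$. There
the cubic is $(u+1)^2(u-2)$ and $(u+2)(u-1)^2$, so the fibers have types $I_m$
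and $I_n$. For $-1<\tau<1$ the cubic has real roots $e_1<e_2<e_3$. The two
vanishing classes along the real axis are those of the circles over $[e_1,e_2]$
and $[e_2,e_3]$, which cross once. Now restrict to a thin convex neighborhood
of $[-1,1]$, which is biholomorphic to $\Delta$. Restricting to smaller disks
gives the types with $mn=0$.
\end{proof}

\section{Construction of the diffeomorphism}

A \emph{Lefschetz fibration} here is a proper smooth map from an oriented
4-manifold onto an oriented open disk, with finitely many critical points, near
each of which it is $(w_1,w_2)\mapsto w_1w_2$ in orientation-preserving smooth
charts with values in $\C^2$ and $\C$. Fix a regular fiber $F$, and arcs from
its base point to the critical values, otherwise disjoint. Each critical point
has a vanishing cycle in $F$: it is the circle $w_2=\bar w_1$,
$|w_1|=\varepsilon$, transported along the corresponding arc.

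\begin{theorem}[{\cite{K}, \cite[Section 8.2]{GS}}]\label{kas}
The total space is diffeomorphic to the interior of the manifold obtained from
$F\times\overline\Delta$ by attaching a 2-handle along each vanishing cycle,
with framing $-1$ relative to the fiber. The cycles belonging to the $l$-th arc
are placed in $F\times\{\theta_l\}$, where the points
$\theta_l\in\partial\Delta$ have the same cyclic order as the arcs.
\end{theorem}

This is usually stated with one critical point in each singular fiber. The
general case follows by a small perturbation, adding distinct constants to
$w_1w_2$ near the critical points.

We now define such a fibration on $X=X_{m,n}$. Choose a smooth nonincreasing
function $\beta:\R\to[0,1]$ with $\beta(r)=1$ for $r\le1/4$ and $\beta(r)=0$
for $r\ge1/2$. Choose a smooth function $a_m:\C\to(0,\infty)$ such that
$\rho_m(y)=a_m(y)|1+y^m|^2$ satisfies
\[
\rho_m(y)=1\ \text{ for }|y|\le1/2,\qquad
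\rho_m(y)=|\log(y/\zeta)|^2\ \text{ near each root $\zeta$ of }1+y^m.
\]
This is possible because $\log(y/\zeta)/(1+y^m)$ is holomorphic and nonzero
near $\zeta$. Choose $a_n$ in the same way, and define $g=(s,t):X\to\R^2$ by
\begin{equation}\label{g}
s=|x|^2-\beta(|x|)\,a_m(y)\,|x'|^2,\qquad
t=|y|^2-\beta(|y|)\,a_n(x)\,|y'|^2.
\end{equation}

\begin{proposition}\label{lefschetz}
The map $g$ is a Lefschetz fibration. Its fiber over $(1,1)$ is the torus
$T=\{|x|=|y|=1\}$. It has $m$ critical points over $(0,1)$, $n$ over $(1,0)$,
and no others. Along the straight segments from $(1,1)$, their vanishing cycles
are the circles $S^1\times\{\zeta\}$ with $\zeta^m=-1$, and $\{\xi\}\times S^1$
with $\xi^n=-1$, respectively.
\end{proposition}

\begin{proof}
We have $s\le|x|^2$, with equality when $|x|\ge1/2$, and likewise for $t$.
Hence $g^{-1}(1,1)=T$, and $x,y$ are bounded wherever $g$ is bounded. So is
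$x'$: use $xx'=1+y^m$ if $|x|\ge1/4$, and $a_m(y)|x'|^2=|x|^2-s$ otherwise. The
same holds for $y'$, so $g$ is proper.

On $U$ we have $s=|x|^2-\beta(|x|)|x|^{-2}\rho_m(y)$, and symmetrically for
$t$. Consider the Jacobian of $(s,t)$ with respect to $(|x|,|y|)$, the
arguments of $x$ and $y$ being fixed. Its diagonal entries are positive. The
entry $\partial s/\partial|y|$ vanishes unless $|x|<1/2<|y|$, and
$\partial t/\partial|x|$ vanishes unless $|y|<1/2<|x|$. So the matrix is
triangular at every point, and $g$ is a submersion on $U$.

Near the line $L_\zeta$, put $z=x'\log(y/\zeta)/(1+y^m)$. Then $y=\zeta e^{xz}$,
and $(x,z)$ are holomorphic coordinates on a neighborhood of the whole line.
There $s=|x|^2-|z|^2$ and $\log t=2\operatorname{Re}(xz)$, that is,
\[
s+i\log t=w_1w_2,\qquad w_1=x+i\bar z,\quad w_2=\bar x+iz.
\]
The chart $(w_1,w_2)$ preserves orientation, since $(w_1,\bar w_2)$ is an
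invertible complex linear function of $(x,\bar z)$. So $L_\zeta$ contains
exactly one critical point, which has the required form and lies over $(0,1)$.
Near $L'_\xi$ we get $t+i\log s=w_1w_2$ in the same way. Conjugating gives
$t-i\log s=\bar w_1\bar w_2$, where both charts preserve orientation. These
local forms show that $g$ is open. Being proper, it is onto.

Finally, on the disk $\{x'=0,\ y=\zeta,\ |x|\le1\}\subset X$ we have
$g=(|x|^2,1)$. Near its center this disk is $\{z=0\}=\{w_2=\bar w_1\}$. Its
concentric circles therefore transport the vanishing cycle to the boundary
circle $S^1\times\{\zeta\}\subset T$. The roots $\xi$ are treated
symmetrically.
\end{proof}

\begin{theorem}\label{diffeo}
If $h:Y\to\Delta$ has type $(m,n)$, then $Y$ is diffeomorphic to $X_{m,n}$.
\end{theorem}

\begin{proof}
The map $h$ is a Lefschetz fibration. Its vanishing cycles form families of $m$
and of $n$ parallel essential circles in $F$, whose classes form a basis if
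both families are nonempty. So some orientation-preserving diffeomorphism
$F\to T$ carries each family, as a set of unoriented circles and up to isotopy,
to the corresponding family in Proposition \ref{lefschetz}. There are at most
two arcs, hence only one cyclic order. Apply Theorem \ref{kas} to $g$ and $h$.
\end{proof}

\section{The $P=W$ identities}

\subsection{Comparison of the filtrations}

\begin{proposition}\label{hyperplane}
For $X=X_{m,n}$ we have $H^2_!(X)=W_2H^2(X)$.
\end{proposition}

\begin{proof}
By Proposition \ref{weight}, it is enough to show that $\dim H^2_!(X)\ge N$. By
Poincar\'e duality, this dimension is the rank of the intersection form on
$H_2(X)$. By Proposition \ref{exist} and Theorem \ref{diffeo}, we may compute
the rank on a fibration of type $(m,n)$. Discard one component of each singular
fiber. There remain $N$ curves, forming disjoint chains of $(-2)$-curves. Their
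intersection matrix is negative definite, so the rank is at least $N$.
\end{proof}

\begin{theorem}\label{any}
Let $h:Y\to D$ be any elliptic fibration. Every homeomorphism $f:X_{m,n}\to Y$
satisfies \eqref{PW}.
\end{theorem}

\begin{proof}
Write $X=X_{m,n}$. Being homeomorphic to $X$, the surface $Y$ satisfies the
hypotheses of Proposition \ref{perverse}. Therefore
\[
W_2H^2(X)=H^2_!(X)=f^*H^2_!(Y)\subset f^*P_1H^2(Y).
\]
Both ends are hyperplanes in $H^2(X)$, so they are equal. All other steps of
the filtrations agree by Propositions \ref{weight} and \ref{perverse}.
\end{proof}

\subsection{Deformations}
Following \cite[Definition 5.9]{Z1}, a \emph{deformation of elliptic
fibrations} over a connected base $S$ consists of surjective holomorphic maps
of K\"ahler manifolds $\mathcal Y\to\mathcal D\to S$ with the following
properties. The first map is proper, the composite is a locally trivial
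$C^\infty$ fibration, and each \emph{member}
$\mathcal Y_\sigma\to\mathcal D_\sigma$, $\sigma\in S$, is an elliptic
fibration. Two members of one deformation are called \emph{deformation
equivalent}.

\begin{theorem}\label{main}
Let $X=X_{m,n}$. There is a deformation of elliptic fibrations with a member of
type $(m,n)$. In any such deformation, every member $h:Y\to D$ has these
properties.
\begin{enumerate}
\item $Y$ is diffeomorphic to $X$.
\item Every diffeomorphism $f:X\to Y$ satisfies
\[
f^*P_kH^*(Y)=W_{2k}H^*(X)=W_{2k+1}H^*(X)\qquad\text{for all }k\ge0.
\]
\end{enumerate}
In particular, for $X=X_0$, ${}_IX_b$ or ${}_{II}X_b$, both statements hold for
all elliptic fibrations deformation equivalent to $Y_0$, ${}_IY_b$ or
${}_{II}Y_b$, respectively.
\end{theorem}

\begin{proof}
The product of a fibration from Proposition \ref{exist} with a disk is one such
deformation. In any deformation the total spaces of the members are
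diffeomorphic to each other, by local triviality. So (1) follows from Theorem
\ref{diffeo}, and (2) is a case of Theorem \ref{any}.
\end{proof}

\begin{remark}\label{conj}
Theorem \ref{any} also holds when $h:Y\to\Delta$ is a smooth Lefschetz
fibration with torus fibers, as predicted in \cite[Conjecture 5.13]{Z1}. Indeed,
the proof of Proposition \ref{perverse} uses the complex and K\"ahler
structures for only three facts: $Rh_*\Q_Y$ is constructible with respect to a
discrete set $\Sigma$, the singular fibers have real codimension 2, and some
closed 2-form $\omega$ has $\int_F\omega\ne0$. The first two are clear for a
Lefschetz fibration. The third follows from Theorem \ref{kas}, since attaching
2-handles to $F\times\overline\Delta$ induces an injection on $H_2$.
\end{remark}

\begin{thebibliography}{dCHM}

\bibitem[A]{A} D. Auroux, \emph{Mirror symmetry and T-duality in the complement
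of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster
algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005),
1--52.

\bibitem[dCHM]{dCHM} M. de Cataldo, T. Hausel, L. Migliorini, \emph{Topology of
Hitchin systems and Hodge theory of character varieties: the case $A_1$}, Ann.
of Math. 175 (2012), 1329--1407.

\bibitem[dCMa]{dCMa} M. de Cataldo, D. Maulik, \emph{The perverse filtration
for the Hitchin fibration is locally constant}, Pure Appl. Math. Q. 16 (2020).

\bibitem[dCM]{dCM} M. de Cataldo, L. Migliorini, \emph{The perverse filtration
and the Lefschetz hyperplane theorem}, Ann. of Math. 171 (2010), 2089--2113.

\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40
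(1971), 5--57.

\bibitem[GS]{GS} R. Gompf, A. Stipsicz, \emph{4-manifolds and Kirby calculus},
Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[Ha]{Ha} A. Harder, \emph{Torus fibers and the weight filtration},
arXiv:1908.05110.

\bibitem[K]{K} A. Kas, \emph{On the handlebody decomposition associated to a
Lefschetz fibration}, Pacific J. Math. 89 (1980), 89--104.

\bibitem[LS1]{LS1} T. Lam, D. Speyer, \emph{Cohomology of cluster varieties. I.
Locally acyclic case}, Algebra Number Theory 16 (2022); arXiv:1604.06843.

\bibitem[LS2]{LS2} T. Lam, D. Speyer, \emph{Cohomology of cluster varieties.
II. Acyclic case}, arXiv:2111.12759.

\bibitem[Sa]{Sa} M. Saito, \emph{Decomposition theorem for proper K\"ahler
morphisms}, Tohoku Math. J. 42 (1990).

\bibitem[STW]{STW} V. Shende, D. Treumann, H. Williams, \emph{On the
combinatorics of exact Lagrangian surfaces}, arXiv:1603.07449.

\bibitem[Sy]{Sy} M. Symington, \emph{Four dimensions from two in symplectic
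topology}, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003, 153--208.

\bibitem[Z1]{Z1} Z. Zhang, \emph{The $P=W$ identity for cluster varieties},
arXiv:1903.07014. Numbering refers to the version of March 2019.

\bibitem[Z2]{Z2} Z. Zhang, \emph{The $P=W$ identity for isolated cluster
varieties: full rank case}, arXiv:2309.06243.

\bibitem[Z3]{Z3} Z. Zhang, \emph{A non-holomorphic $P=W$ phenomenon},
arXiv:2607.26806.

\end{thebibliography}

\end{document}
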